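# The critical point of polymer blends beyond one loop: the universal logarithmic term

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical point of a structurally symmetric homopolymer blend is studied at second order of the renormalized loop expansion. For equal chain lengths we find $\chi_cN=2+3.7\bar N^{-1/2}-(405/\pi^2)\bar N^{-1}\ln\bar N+O(\bar N^{-1})$, where $\bar N$ is the invariant polymerization index. The logarithmic term is new. Two fifths of it come from distances between the monomer size and the coil size, and three fifths from distances between the coil size and the Ginzburg length. We give the term in closed form for the critical temperature and composition at any ratio of chain lengths, and for symmetric polydisperse blends. We also obtain the logarithmic term in the free energy of a blend with any number of components. The remainder depends on the structure of the monomers, so the expansion is carried as far as it is universal.

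## I. Introduction

The Flory-Huggins theory places the critical point of a symmetric blend at $\chi N=2$ and becomes exact for long chains. The Ginzburg region, in which it fails, has a relative width$^{1)}$ of order $1/N$. Hołyst and Vilgis$^{2)}$ showed that fluctuations displace the critical point by a larger amount, of order $N^{-1/2}$. Their amplitude depends on a wavevector cutoff, which they set by hand at the inverse coil size.

The cutoff was removed by Wang$^{3)}$ and by Grzywacz, Qin and Morse$^{4)}$, who absorbed the short wavelength fluctuations into $\chi$ and into the segment length $l$. In this renormalized one-loop theory Qin and Morse$^{5)}$ obtained

$$\chi_cN=2+3.7\,\bar N^{-1/2},\qquad \bar N=N\rho_0^2l^6,\tag{1.1}$$

where $\rho_0$ is the monomer density. To our knowledge no further term is known. The question matters in practice, since the simulations of Beardsley and Matsen$^{6)}$ give a coefficient close to 1.5 instead of 3.7. The higher order diagrams of the polymer field theory were classified by Morse$^{7)}$. Kawana and Adachi$^{8)}$ recently evaluated the two-loop diagrams numerically for a solution with a particular pair potential.

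Here we calculate the term which follows Eq.(1.1). For chains of $N_A$ and $N_B$ monomers define

$$N=\frac{4N_AN_B}{(\sqrt{N_A}+\sqrt{N_B})^2},\qquad s=\frac{\sqrt{N_B}-\sqrt{N_A}}{\sqrt{N_B}+\sqrt{N_A}}.\tag{1.2}$$

For $N\to\infty$ at fixed $s$ and fixed monomer structure, the critical interaction parameter and the critical fraction of A monomers are

$$\chi_cN=2+\frac{c_\chi(s)}{\bar N^{1/2}}-\frac{135\,(6-11s^2)}{2\pi^2}\,\frac{\ln\bar N}{\bar N}+O(\bar N^{-1}),\tag{1.3}$$

$$\phi_c=\frac{1+s}{2}+\frac{c_\phi(s)}{\bar N^{1/2}}-\frac{3483\,s(1-s^2)}{8\pi^2}\,\frac{\ln\bar N}{\bar N}+O(\bar N^{-1}).\tag{1.4}$$

The functions $c_\chi$ and $c_\phi$ belong to the one-loop theory and are given in section IV. The logarithmic terms are our main result. They show that Eq.(1.1) misses the critical point by a number of Ginzburg widths which grows as $\ln\bar N$. The error of Eq.(1.3) is of the order of the width itself.

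Logarithms of infrared origin are known in the critical temperature of spin models with medium range interactions$^{9)}$ and of the dilute Bose gas$^{10)}$. We use the same mechanism in section IV. In a blend it gives only a part of the answer. The theory of incompressible Gaussian chains has its own logarithmic divergence at two loops, and the two logarithms enter at the same order.

Our derivation is a renormalized perturbation theory, not a construction in the sense of mathematical physics. It has two standard inputs. The first is the locality of monomer scale corrections, which also underlies Eq.(1.1). The second is the existence of the critical point of the continuum $\Psi^4$ theory in three dimensions.

Section II defines the model and orders the corrections. Section III gives the logarithmic term in the free energy. The critical point is located in section IV and discussed in section V. The algebra is collected in Appendices A and B, and Appendix C checks it by an independent method.

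## II. The mesoscopic model of the blend

### A. Parameters

The A and B chains have the same structure and the same interactions, except that the AB pair potential contains an additional short range term of strength $\alpha$. At $\alpha=0$ the blend is a dense melt with labelled chains. Following Morse and Chung$^{11)}$ we set $\chi=z^\infty\alpha$, where $z^\infty$ is the intermolecular coordination number of this melt extrapolated to infinite chains. The segment length $l$ is defined by the same extrapolation. Replacing $\chi$ by $\chi+O(\chi^2)$, or $N$ by $N+O(1)$, affects only the remainders in Eqs.(1.3,4).

We measure energies in units of $k_BT$ and lengths in units of $l/\sqrt6$. The coil size is then $R=\sqrt N$, and the monomer density $\rho$ satisfies

$$\bar N=216\,\rho^2N.\tag{2.1}$$

It is convenient to allow any number of species $i$, with volume fractions $\phi_i$, inverse lengths $\mu_i=1/N_i$ and interaction parameters $\chi_{ij}$. Brackets $\langle\cdots\rangle$ denote an average with the weight $\phi_i$ over every species index, and $\bar\mu=\langle\mu_i\rangle$. For two species we write $\phi=\phi_A$ and $P=\phi_A\phi_B$. Primes denote derivatives with respect to $\phi$. The mean-field free energy per monomer is

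$$F_0=\langle\mu_i\ln\phi_i\rangle+\tfrac12\langle\chi_{ij}\rangle .\tag{2.2}$$

### B. Chain correlations and screened interaction

Let $x=q^2$. The correlation functions of a Gaussian chain are built from

$$K_i(x_1,\dots,x_n)=\mu_i\int_{t_k\ge0}d^nt\;\Big(N_i-\sum_kt_k\Big)_+\exp\Big(-\sum_kx_kt_k\Big),\tag{2.3}$$

where $(t)_+=\max(t,0)$. The $m$-point function $\Omega_i^{(m)}$ equals $\rho\phi_i$ times a sum over the $m!$ orderings of the wavevectors along the chain. Each ordering contributes $K_i$, evaluated at the squares of the $m-1$ partial sums of the wavevectors. In particular

$$\Omega_i^{(2)}=\frac{2\rho\phi_i}{y_i},\qquad y_i=\frac1{K_i(x)}=\frac{2\mu_i}{D(N_ix)},\tag{2.4}$$

where $D(z)=2(e^{-z}-1+z)/z^2$ is the Debye function. When all arguments are large, we have up to exponentially small terms

$$K_i(x_1,\dots,x_n)=\frac1{x_1\cdots x_n}\Big(1-\mu_i\sum_k\frac1{x_k}\Big).\tag{2.5}$$

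The pair interaction is $U_{ij}=U_0+\chi_{ij}/\rho$ with $U_0\to\infty$. The lines of the diagrams are the screened interaction $G=(U^{-1}+\Omega^{(2)})^{-1}$, and the vertices are the cumulants of the $\Omega_i^{(m)}$.

### C. Order of the corrections

We assign the weight $\epsilon^2$ to each of $q^2$, $\mu_i$ and $\chi$. A line is of order $\epsilon^2/\rho$, a vertex with $m$ legs is of order $\rho\epsilon^{2-2m}$, and a loop integral gives $\epsilon^3$. A diagram with $L$ loops therefore contributes

$$F_L\sim\epsilon^2(\epsilon/\rho)^L\sim N^{-1}\bar N^{-L/2}\tag{2.6}$$

to the free energy per monomer.

The premise of the renormalized theory$^{3,4,11)}$ is that fluctuations on the monomer scale produce only local terms, analytic in $\alpha$, in the gradients and in the density of chain ends. The local terms of weight $\epsilon^2$ are the chain elasticity, the AB contact energy and a constant per chain end. They define the model above, with the physical values of $l$ and $\chi$.

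All other local terms, including the effect of finite compressibility, have weight $\epsilon^4$ or higher. Inside a loop they contribute at most $N^{-5/2}$, so to order $N^{-2}$ they enter only at the mean-field level. There they describe two chain ends, one end and one AB contact, or two AB contacts. Summing over the labels of the chains involved gives a function $F_{\rm loc}$ which is a linear combination of

$$\bar\mu^2,\qquad \chi P\bar\mu,\qquad\chi P(\mu_A+\mu_B),\qquad\chi^2P,\qquad\chi^2P^2 .\tag{2.7}$$

Its five coefficients depend on the monomer structure but not on $N$.

We separate the scales by dimensional regularization$^{12)}$. This discards the power divergences, which only renormalize the parameters just listed. Away from the critical point, and apart from terms linear in $\phi$,

$$F=F_0+F_1+F_2+F_{\rm loc}+o(N^{-2}).\tag{2.8}$$

The one-loop term is known$^{3-5)}$. With $\int_q=\int d^3q/(2\pi)^3$ it reads

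$$F_1=\frac1{2\rho}\int_q\ln Y,\qquad Y=\phi_By_A+\phi_Ay_B-4\chi P .\tag{2.9}$$

## III. The free energy at two loops

### A. The diagrams

There are two diagrams$^{7,8)}$, one with a four-point vertex and one with two three-point vertices:

$$\rho F_2=-\frac18\sum_i\int_{q_1}\!\int_{q_2}\Omega^{(4)}_{i,c}\,G_{ii}(q_1)G_{ii}(q_2)+\frac1{12}\sum_{ij}\int_{q_1}\!\int_{q_2}\Omega_i^{(3)}\Omega_j^{(3)}\prod_{k=1}^3G_{ij}(q_k).\tag{3.1}$$

Here ${\bf q}_3=-{\bf q}_1-{\bf q}_2$, and $\Omega^{(4)}_{i,c}$ is the cumulant at the wavevectors $\pm{\bf q}_1,\pm{\bf q}_2$.

Of the 24 orderings in $\Omega_i^{(4)}$, eight are crossed and give $K_i(x_1,x_3,x_2)$. Eight are nested and give $K_i(x_1,x_3,x_1)$, after relabelling of the integration variables. The other eight give $K_i(x_1,0,x_2)$. Writing $g_{ij}=2\rho G_{ij}$ we find

$$\begin{aligned}\rho^2F_2=\int_{q_1}\!\int_{q_2}\Big\{&-\tfrac14\big\langle g_{ii}(x_1)g_{ii}(x_2)\,[K_i(x_1,x_3,x_2)+K_i(x_1,x_3,x_1)]\big\rangle\\&+\tfrac1{24}\big\langle T_iT_j\,g_{ij}(x_1)g_{ij}(x_2)g_{ij}(x_3)\big\rangle+\cdots\Big\},\end{aligned}\tag{3.2}$$

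where

$$T_i=K_i(x_1,x_2)+K_i(x_2,x_3)+K_i(x_3,x_1).$$

The dots stand for the last eight orderings and the disconnected part of the cumulant. Neither depends on $x_3$.

### B. The logarithmic divergence

The logarithm can be found without evaluating Eq.(3.2).

First, no one-loop subintegral diverges logarithmically. Up to a sign, $K_i(x_1,\dots,x_n)$ is a divided difference of $K_i(x)$. Hence, when one wavevector is fixed and the other two grow like $q$, the angular average of the integrand has an expansion in integer powers of $q^2$. In three dimensions none of these powers gives a logarithm.

Second, let all three wavevectors be large. The integrand then expands in monomials $x_1^{-k_1}x_2^{-k_2}x_3^{-k_3}$ with integer exponents. Only those with $k_1+k_2+k_3=3$ can diverge logarithmically. Suppose that one exponent, say $k_3$, is zero or negative. The monomial is then a polynomial in ${\bf q}_1\cdot{\bf q}_2$. With an infrared regulator, its integral is a sum of products of one-loop integrals, which have no logarithms.

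The only remaining possibility is $k_1=k_2=k_3=1$. For this monomial the distances between $l$ and $R$ give

$$\int_{q_1}\!\int_{q_2}\frac1{x_1x_2x_3}=\int\frac{d^3r}{(4\pi r)^3}=\frac{L_1}{16\pi^2},\qquad L_1=\ln\frac Rl=\frac12\ln\bar N+O(1).\tag{3.3}$$

Thus we need only the coefficient of $1/(x_1x_2x_3)$ in Eq.(3.2), to which the dotted terms do not contribute. It is calculated in Appendices A and B. Define

$$\tau_i=\mu_i-\bar\mu,\qquad w_{ij}=2\Big(\chi_{ij}-\sum_k\phi_k\chi_{ik}-\sum_k\phi_k\chi_{jk}+\langle\chi_{km}\rangle\Big).\tag{3.4}$$

Then $F_2+F_{\rm loc}=F_{UV}+O(N^{-2})$, where

$$F_{UV}=\frac{W\,L_1}{128\pi^2\rho^2},\qquad W=\bar\mu^2+4\langle w_{ij}^2\rangle-2\langle w_{ii}^2\rangle+4\langle w_{ii}\tau_i\rangle .\tag{3.5}$$

### C. Binary blend

For two species $w_{ij}=-4\chi t_it_j$, with $t_A=\phi_B$ and $t_B=-\phi_A$. The required moments are

$$\langle t_i^2\rangle=P,\qquad\langle t_i^4\rangle=P(1-3P),\qquad\langle t_i^2\tau_i\rangle=P(\mu_A+\mu_B-2\bar\mu).$$

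They give

$$W=\bar\mu^2-16\chi P(\mu_A+\mu_B-2\bar\mu)-32\chi^2P(1-5P).\tag{3.6}$$

This is a combination of the five terms (2.7), as locality requires. Terms outside that list, such as $\langle\mu_i^2\rangle$, occur at intermediate steps and cancel.

Eq.(3.6) has a consequence for scattering throughout the one-phase region. The apparent interaction parameter $\chi_a$, obtained by fitting the random phase approximation to the intensity at $q\to0$, is changed by $-F_{UV}''/2$. Let $N_A=N_B$. Since $[P(1-5P)]''=-12(1-5P)$, the one-loop value of $\chi_aN$ is corrected by

$$\delta(\chi_aN)=\frac{162}{\pi^2}(\chi N)^2\,(5P-1)\,\frac{\ln\bar N}{\bar N}+O(\bar N^{-1}).\tag{3.7}$$

The logarithmic term changes sign at $P=1/5$, so no redefinition of $\chi$ can absorb it.

## IV. The critical point

### A. The Landau-Ginzburg hamiltonian

The mean-field critical point lies at $\chi=2/N$ and $\phi=(1+s)/2$. Note that $\mu_A=(1+s)^2/N$ and $\mu_B=(1-s)^2/N$. Near this point the loop expansion is infrared divergent, and distances larger than $R$ must be treated separately.

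At such distances the composition is the only slow field. Its hamiltonian is

$$H=\int d^3r\,\Big[\tfrac12Z(\phi)(\nabla\phi)^2+V(\phi)\Big],\qquad V=\rho\,(F_R-h\phi),\tag{4.1}$$

where $h$ is the exchange chemical potential. Expanding $\sum_i1/\Omega^{(2)}_i$ in $q^2$ gives $Z=\rho/3P$ to leading order.

The function $F_R$ contains the fluctuations on scales up to $R$. It is obtained from Eq.(2.8) by expanding the integrands about the mean-field critical point before integration$^{12)}$. The infrared divergences of these integrals are the ultraviolet divergences of the theory (4.1), and we subtract them at the scale $1/R$. Since $R$ is the only length in the integrals, their magnitude is given by Eq.(2.6), and the only large logarithm is the one in $F_{UV}$. Thus

$$F_R=F_0+F_1+F_{UV}+O(N^{-2}),\tag{4.2}$$

with $F_1$ understood as the Taylor series just described.

Let $\Psi=\phi-(1+s)/2$. At the mean-field critical point $V=u\Psi^4/4!+u_5\Psi^5/5!+\cdots$. From Eq.(2.2) and the expression for $Z$,

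$$u=\frac{8\rho}{NP},\qquad\frac{u_5}{u}=\frac{3s}{P},\qquad\frac{Z'}{Z}=\frac sP,\qquad P=\frac{1-s^2}4 .\tag{4.3}$$

### B. Fluctuations between the coil size and the Ginzburg length

We introduce the field $\vartheta$ by $d\vartheta=\sqrt Z\,d\phi$, which makes the gradient term $\frac12(\nabla\vartheta)^2$. The quartic coupling of $\vartheta$ is $\lambda=u/Z^2=72P/\rho N$, and $1/\lambda$ is the Ginzburg length. Since $\lambda R\sim\bar N^{-1/2}$, there is a second wide range of scales, with

$$L_2=\ln\frac1{\lambda R}=\frac12\ln\bar N+O(1).\tag{4.4}$$

In this range the coupling is weak. The only logarithm up to two loops comes from the sunset diagram$^{13)}$, whose integral is again Eq.(3.3). Lowering the subtraction scale from $1/R$ to $\lambda$ adds to $V$ the term

$$\rho F_{IR}=-\frac1{12}\Big(\frac{\partial^3V}{\partial\vartheta^3}\Big)^2\frac{L_2}{16\pi^2}.\tag{4.5}$$

Higher loops, higher gradients and the $\vartheta^6$ coupling change the resulting shift of the critical point only by relative powers of $\lambda R$.

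We need Eq.(4.5) up to order $\Psi^3$. The chain rule gives

$$\frac{\partial^3V}{\partial\vartheta^3}=Z^{-3/2}\Big[V'''-\frac{3Z'}{2Z}V''+O(V')\Big],\qquad V'=O(\Psi^3).$$

Squaring, and expanding $Z^{-3}$ as well, we obtain

$$\Big(\frac{\partial^3V}{\partial\vartheta^3}\Big)^2=\frac{u^2}{Z^3}\Big[\Psi^2+\Big(\frac{u_5}u-\frac{9Z'}{2Z}\Big)\Psi^3+O(\Psi^4)\Big].\tag{4.6}$$

By Eq.(4.3), $u^2/Z^3=1728P/\rho N^2$, and therefore

$$F_{IR}=-\frac{9L_2}{\pi^2\rho^2N^2}\Big[P\Psi^2-\frac32s\Psi^3+O(\Psi^4)\Big].\tag{4.7}$$

The fluctuations on scales beyond $1/\lambda$ are not perturbative, but we need only the order of their effect. The continuum $\vartheta^4$ theory is critical when the coefficient of $\vartheta^2$, subtracted at the scale $\lambda$, equals a pure number times $\lambda^2$ (Refs. 9 and 14). This displaces $\chi N$ by an amount of order $NZ\lambda^2/\rho\sim1/\bar N$.

The mean composition is displaced in two ways. We measure $\vartheta$ from the point where $\partial^3V/\partial\vartheta^3$ vanishes.

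- The quintic coupling $\lambda_5\sim\rho^{-3/2}N^{-1}$, which is irrelevant at the Ising fixed point, gives a mean value of $\vartheta$ of order $\lambda_5$ by dimensional analysis.
- The curvature of $\phi(\vartheta)$, of order $1/\rho$, multiplies the mean value of $\vartheta^2$, which is of order $\lambda$.

Both change $\phi$ by $O(1/\bar N)$. Neither contains a logarithm, since no large ratio of scales is left. The dependence of Eq.(4.5) on $h$ does not add one either, because its $h$ derivative vanishes together with $\partial^3V/\partial\vartheta^3$.

With errors $O(1/\bar N)$ in $\chi_cN$ and $\phi_c$, the critical point is therefore the point where $\partial V/\partial\vartheta$, $\partial^2V/\partial\vartheta^2$ and $\partial^3V/\partial\vartheta^3$ vanish for the corrected potential. This condition does not depend on the choice of the field variable. It is equivalent to

$$(F_R+F_{IR})''=(F_R+F_{IR})'''=0 .\tag{4.8}$$

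### C. Critical temperature and composition

A small correction $\delta F$ to $F_0$ moves the solution of Eq.(4.8) by

$$\delta\chi=\tfrac12\,\delta F'',\qquad\delta\phi=-\frac{NP}8\,\delta F''' .\tag{4.9}$$

The terms of second order in $F_1$ are $O(1/\bar N)$ and contain no logarithms. We may therefore add the contributions of $F_1$, $F_{UV}$ and $F_{IR}$.

For $F_1$ we put $x=k^2/N$. At the mean-field critical point

$$y_\pm=\frac{2(1\pm s)^2}{D\big(k^2/(1\pm s)^2\big)},\qquad NY=Y_0=\frac{1-s}2y_++\frac{1+s}2y_--2(1-s^2).$$

The derivatives are $NY'=Y_1=y_--y_++8s$ and $NY''=16$. Eqs.(2.9) and (4.9) give the convergent integrals

$$c_\chi(s)=\frac{6^{3/2}}{8\pi^2}\int_0^\infty dk\,\Big[k^2\Big(\frac{16}{Y_0}-\frac{Y_1^2}{Y_0^2}\Big)-16\Big],\tag{4.10}$$

$$c_\phi(s)=\frac{6^{3/2}(1-s^2)}{64\pi^2}\int_0^\infty dk\,k^2\Big(\frac{24Y_1}{Y_0^2}-\frac{Y_1^3}{Y_0^3}\Big).\tag{4.11}$$

For $s=0$, Eq.(4.10) is the integral which Qin and Morse$^{5)}$ evaluated as 3.7.

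For $F_{UV}$ we put $\sigma=2\phi-1$ and $\chi=2/N$ in Eq.(3.6):

$$N^2W=(1+s^2+2s\sigma)^2+32s\sigma(1-\sigma^2)+8-48\sigma^2+40\sigma^4 .\tag{4.12}$$

At $\sigma=s$ this gives $N^2W''=32(37s^2-12)$ and $N^2W'''=6144s$. Together with Eq.(4.7),

$$(F_{UV}+F_{IR})''=\frac{(37s^2-12)L_1-18(1-s^2)L_2}{4\pi^2\rho^2N^2},\qquad(F_{UV}+F_{IR})'''=\frac{s\,(48L_1+81L_2)}{\pi^2\rho^2N^2}.\tag{4.13}$$

Using Eqs.(2.1) and (4.9) we arrive at

$$\chi_cN=2+\frac{c_\chi}{\bar N^{1/2}}+\frac{27(37s^2-12)L_1-486(1-s^2)L_2}{\pi^2\bar N}+O(\bar N^{-1}),\tag{4.14}$$

$$\phi_c=\frac{1+s}2+\frac{c_\phi}{\bar N^{1/2}}-\frac{81s(1-s^2)(16L_1+27L_2)}{4\pi^2\bar N}+O(\bar N^{-1}).\tag{4.15}$$

Both $L_1$ and $L_2$ equal $\frac12\ln\bar N+O(1)$, so these are Eqs.(1.3) and (1.4).

For equal chain lengths the coefficient of $\bar N^{-1}\ln\bar N$ in $\chi_cN$ is

$$-\frac{162+243}{\pi^2}=-\frac{405}{\pi^2}\approx-41.0,\tag{4.16}$$

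with 162 coming from $L_1$ and 243 from $L_2$. For unequal lengths the coefficient changes sign at $s^2=6/11$, that is, at a length ratio of about 44.

### D. Symmetric polydisperse blends

Let A and B consist of the same finite set of fractions, with lengths $N_k$ and weights $p_k$, and let all lengths grow in proportion. We use the usual averages

$$\frac1{N_n}=\sum_k\frac{p_k}{N_k},\quad N_w=\sum_kp_kN_k,\quad N_wN_z=\sum_kp_kN_k^2,\quad N_wN_zN_{z+1}=\sum_kp_kN_k^3 .$$

The mean-field critical point is $\chi N_w=2$. The soft mode is $\delta\phi_{Ak}=-\delta\phi_{Bk}=p_kN_k\Psi/N_w$, and the first of Eqs.(4.9) holds with the derivatives taken along it.

Along this mode $\bar\mu=1/N_n$ is constant, and

$$4\langle w_{ii}\tau_i\rangle=-32\chi\Psi^2\Big(\frac1{N_n}-\frac1{N_w}\Big).$$

The $\chi^2$ terms are the same as in Eq.(3.6). Hence $N_w^2W''=-128\,(2+N_w/N_n)$.

The coupling $u$ is found by eliminating the other modes at fixed chemical potentials. In a field $f$ conjugate to $2\Psi$, the fractions are $\frac12p_k\exp[N_k(\pm f-\Pi)]$. Incompressibility gives $\Pi=N_zf^2/2+O(f^4)$, and therefore

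$$2\Psi=N_wf-\tfrac16N_wN_z(3N_z-N_{z+1})f^3+O(f^5).$$

Inverting this relation gives $u=16\rho N_z(3N_z-N_{z+1})/N_w^3$. The expansion of $\sum_i1/\Omega_i^{(2)}$, with the fractions of each type summed first, gives $Z=4\rho N_z/3N_w$.

We assume $3N_z>N_{z+1}$, so that $u>0$. Eqs.(3.5) and (4.5) then give the logarithmic term in $\chi_cN_w$:

$$-\frac1{\pi^2}\left[54\Big(2+\frac{N_w}{N_n}\Big)+\frac{243\,(3N_z-N_{z+1})^2}{4N_wN_z}\right]\frac{\ln\bar N_w}{\bar N_w},\tag{4.17}$$

where $\bar N_w=N_w\rho_0^2l^6$. For a single fraction this reduces to Eq.(4.16).

## V. Discussion

The remainder in Eq.(1.3) is not universal. For example, we may change the AB interaction of the end monomers only. This leaves $\rho_0$, $l$ and $z^\infty$ unchanged, but it changes the coefficient of $\chi P(\mu_A+\mu_B)$ in $F_{\rm loc}$ and moves $\chi_cN$ by a term of order $1/N$. No formula containing only $\bar N$ and $s$ can therefore have a smaller error than Eq.(1.3). For the same reason the constant inside the logarithm depends on the system.

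Denote this constant by $\bar N_0$. A fit of the form (1.1) to data for a symmetric blend measures the effective coefficient

$$c_{\rm eff}=\bar N^{1/2}(\chi_cN-2)\simeq3.7-41.0\,\frac{\ln(\bar N/\bar N_0)}{\bar N^{1/2}} .\tag{5.1}$$

This function has a broad minimum at $\bar N=e^2\bar N_0$ and approaches 3.7 slowly from below. For instance, with $\bar N_0=190$ it stays between 1.5 and 1.8 for $600\le\bar N\le4000$, and it has reached only 2.9 at $\bar N=10^5$.

The new term thus has the sign and the magnitude needed to reconcile Eq.(1.1) with the value 1.5 of Ref. 6. This is an illustration with one adjusted constant. We have not reanalysed the simulation data, and at such $\bar N$ the higher orders need not be small.

A test with no adjustable slope is also possible. For every structurally symmetric model with $N_A=N_B$, a plot of

$$\bar N\big[\chi_cN-2-c_\chi(0)\bar N^{-1/2}\big]$$

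against $\ln\bar N$ should approach a straight line of slope $-405/\pi^2$. Blends whose components have different segment lengths are outside the present treatment.

## Appendix A: The screened interaction at large wavevectors

The screened interaction obeys $G=U-U\Omega^{(2)}G$. For $U_0\to\infty$ this implies $\sum_k\Omega_k^{(2)}G_{kj}=1$. We can therefore write

$$g_{ij}=y_i(1+r_{ij}),\qquad\sum_i\phi_ir_{ij}=0 .\tag{A.1}$$

The difference between $2\chi_{ij}$ and $w_{ij}$ is a function of $i$ plus a function of $j$. Because of the sum rule above, it contributes only a term independent of $i$, as does $U_0$. Using $\sum_k\phi_kw_{ik}=0$, we find

$$g_{ij}=w_{ij}-\sum_k\phi_kw_{ik}r_{kj}+\Lambda_j .\tag{A.2}$$

We determine $\Lambda_j$ by averaging over $i$. With $\bar y=\langle y_i\rangle$, the result is

$$g_{ij}=\bar y+w_{ij}+\sum_k\phi_k\,(y_k-\bar y-w_{ik})\,r_{kj}.\tag{A.3}$$

From Eq.(2.5), $y_i=x+\mu_i+\mu_i^2/x+O(x^{-2})$. Define $M_{ij}=w_{ij}-\tau_j$. Comparison of Eqs.(A.1) and (A.3) at order $x^0$ gives $r_{ij}=M_{ji}/x+O(x^{-2})$. Substituting this back into Eq.(A.3), we obtain

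$$g_{ij}=x+A_{ij}+\frac{B_{ij}}x+O(x^{-2}),\tag{A.4}$$

$$A_{ij}=\bar\mu+w_{ij},\qquad B_{ij}=\langle\mu_k^2\rangle-\sum_k\phi_kM_{ik}M_{jk}.\tag{A.5}$$

Note that $A_{ij}-\mu_j=M_{ij}$.

## Appendix B: The coefficient of $1/(x_1x_2x_3)$

Let $[\![\cdots]\!]$ denote this coefficient, and write $g^{(k)}=g_{ij}(x_k)$. In the first two lines below $j=i$. From Eqs.(2.5) and (A.4),

$$[\![g^{(1)}g^{(2)}K_i(x_1,x_3,x_2)]\!]=A_{ii}^2-2\mu_iA_{ii}=M_{ii}^2-\mu_i^2,\tag{B.1}$$

$$[\![g^{(1)}g^{(2)}K_i(x_1,x_3,x_1)]\!]=B_{ii},\tag{B.2}$$

$$[\![g^{(1)}g^{(2)}g^{(3)}K_i(x_1,x_2)K_j(x_1,x_2)]\!]=B_{ij},\tag{B.3}$$

$$[\![g^{(1)}g^{(2)}g^{(3)}K_i(x_1,x_2)K_j(x_1,x_3)]\!]=(A_{ij}-\mu_i)(A_{ij}-\mu_j)=M_{ij}M_{ji}.\tag{B.4}$$

These follow from three rules, applied to each variable $x$ separately:

- If $x$ appears twice among the arguments of the $K$'s, only the leading term of $g(x)$ contributes, with coefficient 1.
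- If $x$ appears once, the coefficient is $A$, or $-\mu$ when the correction term of Eq.(2.5) is used. That correction can be used only once in each $K$.
- If $x$ does not appear, the coefficient is $B$.

The definitions (3.4) imply $\sum_i\phi_iM_{ik}=-\tau_k$, and also

$$\langle M_{ij}M_{ji}\rangle=\langle w_{ij}^2\rangle,\qquad\langle M_{ij}^2\rangle=\langle w_{ij}^2\rangle+\langle\tau_i^2\rangle,\qquad\langle B_{ij}\rangle=\langle\mu_i^2\rangle-\langle\tau_i^2\rangle=\bar\mu^2 .$$

The first line of Eq.(3.2) therefore contributes

$$-\tfrac14\big[\langle M_{ii}^2\rangle-\langle M_{ij}^2\rangle\big]=-\tfrac14\big[\langle w_{ii}^2\rangle-2\langle w_{ii}\tau_i\rangle-\langle w_{ij}^2\rangle\big].\tag{B.5}$$

The product $T_iT_j$ contains three terms of the type (B.3) and six of the type (B.4). The second line of Eq.(3.2) therefore contributes

$$\tfrac18\big[\bar\mu^2+2\langle w_{ij}^2\rangle\big].\tag{B.6}$$

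The sum of Eqs.(B.5) and (B.6) is $W/8$. Together with Eq.(3.3), this gives Eq.(3.5).

## Appendix C: An independent check

Let each of the two species have an exponential distribution of lengths, with mean $1/\mu_i$. Then $K_i=\prod_k(x_k+\mu_i)^{-1}$. Two things change in the calculation above. The term $\langle\mu_k^2\rangle$ disappears from $B_{ij}$, and $-\mu_i^2$ disappears from Eq.(B.1). Eq.(B.5) is unaffected, and $W$ is replaced by $W-\langle\mu_i^2\rangle$. With $\Delta=\mu_A-\mu_B$, this is

$$W_{\rm exp}=-P\big[\Delta^2+16\chi\Delta(\phi_B-\phi_A)+32\chi^2(1-5P)\big].\tag{C.1}$$

We now derive Eq.(C.1) without chain correlation functions or screened interactions. Chains with exponential length distributions are described by $n$-component fields $\Phi_A$ and $\Phi_B$, in the limit $n\to0$ (Ref. 15). The monomer densities are $\Phi_i^2/2$. The hamiltonian density is $\frac12(\nabla\Phi)^2+\mathcal V$, with

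$$\mathcal V=\sum_i\Big(\tfrac12m_i\Phi_i^2-h_i\Phi_i^1\Big)+\frac\chi{4\rho}\Phi_A^2\Phi_B^2 .\tag{C.2}$$

Incompressibility confines $\Phi=(\Phi_A,\Phi_B)$ to a sphere of radius $r_0=\sqrt{2\rho}$.

The saddle point is $\Phi_0=r_0(\sqrt{\phi_A},\sqrt{\phi_B})$, where we show only the first component of each field. We add a multiple of $\Phi^2$ to $\mathcal V$ so that its gradient vanishes there. In the plane of these two components the Hessian has diagonal elements $\mu_A,\mu_B$ and off-diagonal element $2\chi\sqrt P$.

In normal coordinates $\xi$ on the sphere,

$$\Phi=\Phi_0+\xi-\Phi_0\,\frac{\xi^2}{2r_0^2}+\cdots,$$

and the gradient energy has no cubic term. The vector $\xi$ consists of a component $\vartheta$ along $(-\sqrt{\phi_B},\sqrt{\phi_A})$ and of two transverse vectors $\pi_A,\pi_B$, each with $n-1$ components. The cubic part of $\mathcal V$ is

$$\frac{\sqrt P}{r_0}\,\vartheta\,\Big\{\chi\big[(\phi_B-\phi_A)\vartheta^2+\pi_A^2-\pi_B^2\big]+\tfrac12\big[\Delta+2\chi(\phi_B-\phi_A)\big](\vartheta^2+\pi_A^2+\pi_B^2)\Big\}.\tag{C.3}$$

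In units of $\sqrt P/r_0$, its third derivatives are

$$\mathcal V_{\vartheta\vartheta\vartheta}=3\big[\Delta+4\chi(\phi_B-\phi_A)\big],\qquad\mathcal V_{\vartheta\pi_A\pi_A}=\Delta+4\chi\phi_B,\qquad\mathcal V_{\vartheta\pi_B\pi_B}=\Delta-4\chi\phi_A .$$

At two loops the quartic vertices give only products of one-loop integrals. The logarithm therefore comes from the sunset diagram alone, and

$$\rho F_{UV}=-\frac1{12}\Big[\mathcal V_{\vartheta\vartheta\vartheta}^2+3(n-1)\big(\mathcal V_{\vartheta\pi_A\pi_A}^2+\mathcal V_{\vartheta\pi_B\pi_B}^2\big)\Big]\frac{P}{2\rho}\,\frac{L_1}{16\pi^2}.$$

At $n=0$ this has the form (3.5), with

$$W_{\rm exp}=-P\Big\{3\big[\Delta+4\chi(\phi_B-\phi_A)\big]^2-(\Delta+4\chi\phi_B)^2-(\Delta-4\chi\phi_A)^2\Big\}.\tag{C.4}$$

Using $(\phi_B-\phi_A)^2=1-4P$ and $\phi_A^2+\phi_B^2=1-2P$, we recover Eq.(C.1) term by term.
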